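\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\oS}{\overline S}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hs}{{\dot H^\sigma}}
\numberwithin{equation}{section}
\title{Scattering Stability to Sobolev Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mallat's stability bound for a wavelet scattering transform with $m$ layers is proportional to $m$, and involves sup norms of two derivatives of the displacement field. This paper replaces them by $\sqrt m$ and by the $L^q$ norm of one derivative, for signals in $L^s$ with $1/s+1/q=1/2$ and $2<s\le\infty$. For bounded signals, a deformation is thus measured by its elastic energy. We also treat discontinuous displacements of bounded variation, and transforms of infinite depth. The factor $\sqrt m$ is optimal for all these exponents and for every wavelet. It is false at the endpoint $s=2$, where the best constant lies between $m^{3/4}(\log m)^{-1/4}$ and $m$.
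\end{abstract}

\section{Introduction}

A scattering transform $S_J$ alternates wavelet convolutions with a modulus, and averages the results at a scale $2^J$. Its purpose is to vary little when a signal $f$ is warped into $L_\tau f(x)=f(x-\tau(x))$. Let $\cP_{J,m}$ be the set of paths of length less than $m$. Theorem 2.12 of Mallat \cite{Mallat} states that if $\|\nabla\tau\|_\infty\le1/2$ then
\begin{multline}\label{mallat}
\|S_J[\cP_{J,m}]L_\tau f-S_J[\cP_{J,m}]f\|\\
\le C\,m\,\|f\|_2\Big(2^{-J}\|\tau\|_\infty+\|\nabla\tau\|_\infty\big(\log\tfrac{\|\Delta\tau\|_\infty}{\|\nabla\tau\|_\infty}\vee1\big)+\|H\tau\|_\infty\Big),
\end{multline}
where $H\tau$ is the Hessian and $\|\Delta\tau\|_\infty$ the oscillation of $\tau$. At infinite depth, $m\|f\|_2$ is replaced by the sum of the norms of all propagated layers.

Nicola and Trapasso \cite{NT} weakened the Hessian term to a H\"older seminorm of $\nabla\tau$. They found instabilities in the classes $C^\gamma$ for $\gamma<1$, and asked whether the bound $C\|f\|_2(2^{-J}\|\tau\|_\infty+\|\nabla\tau\|_\infty)$ holds at infinite depth. Getter and Trapasso \cite{GT} studied wave-packet filters, and Chung \cite{Chung} studied networks of one or two dyadic shift layers on the line. Rough deformations have been treated for band-limited or multiresolution signals \cite{WB,NT2}, by bounding $\|L_\tau f-f\|_2$. Such bounds deteriorate like a power of the frequency of $f$.

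Estimate (\ref{mallat}) measures a deformation at its worst point, and it adds the errors of all layers. It says nothing about a displacement of small elastic energy $\int|\nabla\tau|^2$, or about one which jumps along the boundary of a moving object. The main theorem of Section \ref{sec2} proves that
\begin{equation}\label{intro}
\|S_J[\cP_{J,m}]L_\tau f-S_J[\cP_{J,m}]f\|\le C\,\|f\|_s\big(2^{-J}\|\tau\|_q+\sqrt m\,\|\nabla\tau\|_q\big),\qquad\frac1s+\frac1q=\frac12,
\end{equation}
for all $2<s\le\infty$, with no regularity assumption on $f$. For $s=2$ the same proof gives a factor $m$, and hence (\ref{mallat}) without its logarithm and Hessian. At infinite depth, $m$ is replaced by the logarithm of a Sobolev norm of $f$. Section \ref{rough} removes the condition $\|\nabla\tau\|_\infty\le1/2$ and covers displacements of bounded variation.

Section \ref{sec3} proves that $\sqrt m$ cannot be lowered in (\ref{intro}). It also proves that (\ref{intro}) is false for $s=2$, where the constant is at least of order $m^{3/4}(\log m)^{-1/4}$. The range of exponents is thus exact, and the question of \cite{NT} has a negative answer. We do not determine the exact growth at this endpoint.

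The upper bound rests on three facts. The scattering energy remains spatially localized, uniformly in depth. Each path can be transported by a version of $\tau$ smoothed at the coarsest scale that it has visited. Finally, the main error created by a layer is orthogonal to the errors which that layer inherits.

Several tools are borrowed. Transport commutators are classical \cite{DL}, and are applied to scattering in \cite{GT}. A Calder\'on commutator and a mass-preserving transport appear in \cite{Chung}. We use the positivity of propagated signals as in \cite[Lemma 2.7]{Mallat} and in Getter's work \cite{Getter}. The opposition between orthogonal and coherent errors is familiar in quantum metrology \cite{FI,GLM}, whose superpositions of product states suggested the endpoint example.

{\bf Notations:} Signals are real-valued. The $L^s(\R^d)$ norm is $\|f\|_s$, with $\|f\|=\|f\|_2$, and $\|f\|_\Hs^2=\int|\om|^{2\sigma}|\hat f(\om)|^2d\om$. The squared norm of a family is the sum of the squared norms of its elements. We write $|\nabla\tau|$ for the operator norm and $\cM$ for the Hardy--Littlewood maximal function. The dilates of a kernel $\kappa$ are $\kappa_j(x)=2^{dj}\kappa(2^jx)$. Constants in $\lesssim$ and $\asymp$ depend only on $d$, the filters and the exponents.

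\section{Stability to Sobolev Displacements}\label{sec2}

After fixing the filters, we localize the scattering energy in Section \ref{local}. The stability theorem is proved in Section \ref{main}, and is extended to rough displacements in Section \ref{rough}.

\subsection{Wavelets and Paths}

We keep the filters of \cite[Section 2.1]{Mallat}, and do not impose the admissibility condition of that paper. Let $G\subset O(d)$ be a finite group containing $-\mathbf 1$, and let $G^+$ be a set of representatives of $G/\{\pm\mathbf1\}$. For $\la=2^jr$, set $|\la|=2^j$ and $\psi_\la(x)=2^{dj}\psi(2^jr^{-1}x)$. The filters $\psi$ and $\phi$ are $C^2$, and they are $O((1+|x|)^{-d-2})$ together with their first and second derivatives. Their Fourier transforms are real, $\hat\phi$ is even with $\hat\phi(0)=1$, and for $\om\ne0$
\begin{equation}\label{LP}
\frac12\sum_{j\in\Z}\sum_{r\in G}\hat\psi_{2^jr}(\om)^2=1,\qquad
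\frac12\sum_{j\le0}\sum_{r\in G}\hat\psi_{2^jr}(\om)^2=\hat\phi(\om)^2.
\end{equation}
In particular $\int\psi=0$.

Let $Z_jf=\{f\star\psi_{2^jr}\}_{r\in G^+}$, whose vector-valued kernel is denoted $\psi_j$, and let $A_Jf=f\star\phi_{-J}$. For real $f$, (\ref{LP}) gives
\[
\|f\|^2=\sum_{j\in\Z}\|Z_jf\|^2,\qquad\|A_Jf\|^2=\sum_{j\le-J}\|Z_jf\|^2.
\]
Set $\La_J=\{2^jr:j>-J,\ r\in G^+\}$ for $J\in\Z\cup\{\infty\}$, with $\cP_{J,m}=\bigcup_{n<m}\La_J^n$ and $\cP_J=\bigcup_{n\ge0}\La_J^n$. A path $p=(\la_1,\dots,\la_n)$ has length $|p|=n$, and $p+p'$ denotes a concatenation. We write
\[
U[\la]f=|f\star\psi_\la|,\qquad U[p]=U[\la_n]\cdots U[\la_1],\qquad S_J[p]=A_JU[p].
\]
The operators $U[\La_J^n]$ and $S_J[\cP_J]$ are nonexpansive \cite[Section 2.3]{Mallat}. The coarsest scale of a path is $k(p)=\min_i\log_2|\la_i|$, with $k(\emptyset)=+\infty$.

Kernels will be dominated by $\theta(x)=(1+|x|)^{-d-1/2}$, which satisfies
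\begin{equation}\label{theta}
\theta_j\star\theta_l\asymp\theta_{j\wedge l},\qquad(\theta_j\star|u|)^2\lesssim\theta_j\star u^2,\qquad\theta_j\star|u|\lesssim\cM u.
\end{equation}
A function $g\ge0$ is \emph{slowly varying at scale $j$} if $g(x)\asymp g(y)$ for $|x-y|\le2^{-j}$. It then satisfies $g\lesssim\theta_j\star g$. An example is $\theta_j\star|u|$.

We also fix an even Schwartz function $\zeta\ge0$ of integral $1$, positive on the closed unit ball, with $\hat\zeta$ supported in a ball where $\hat\phi\ge1/2$. Since $\theta\lesssim\theta\star\zeta$, any $g\ge0$ satisfies
\begin{equation}\label{pos}
\|A_{-j}g\|\lesssim\|\theta_j\star g\|\lesssim\|\zeta_j\star g\|\le2\|A_{-j}(\zeta_j\star g)\|\le2\|A_{-j}g\|.
\end{equation}
These norms are thus equivalent, and replacing $j$ by $j+K$ changes them by a factor controlled by $K$. This is a version of \cite[Lemma 2.1]{Getter}.

\subsection{Local Energy Propagation}\label{local}

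Along paths which stay at frequencies above $2^k$, energy essentially travels a distance $2^{-k}$, however many layers are applied. Moreover, it spends only a bounded time near the frequency $2^k$. The following proposition, proved in Appendix \ref{appA}, gives a pointwise form of both statements.

\begin{proposition}\label{LE}
Let $f\in L^2(\R^d)$ and $u_p=U[p]f$. For all $n\ge0$ and all integers $j\ge k$,
\begin{align}
\theta_k\star\sum_{k(p)\ge k,\ |p|=n}u_p^2&\lesssim\theta_k\star f^2,\label{LE1}\\
\theta_k\star\sum_{k(p)\ge k}(\theta_j\star|u_p|)^2&\lesssim2^{(j-k)/8}\,\theta_k\star f^2.\label{LE2}
\end{align}
If a kernel satisfies $|\kappa(x)|\lesssim(1+|x|)^{-d-1}$ and $|\hat\kappa(\om)|\lesssim|\om|\wedge|\om|^{-1}$, then any $u\in L^2\cup L^\infty$ satisfies
\begin{equation}\label{WB}
\theta_k\star\sum_{l\ge k}|\kappa_l\star u|^2\lesssim\theta_k\star u^2.
\end{equation}
\end{proposition}

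To reach infinite depth we need the decay of deep layers. Exponential decay is proved for particular classes of wavelets in \cite{Wald,FG}, and polynomial decay for all Parseval banks in \cite{Getter}. Appendix \ref{appB} proves the version that we use.

\begin{proposition}\label{decay}
For $0<\sigma<1$ there exists $c>0$ such that $\|U[\La_\infty^n]f\|_\Hs\lesssim2^{-cn}\|f\|_\Hs$ for all $n\geq0$ and $f\in H^\sigma$. This also holds for periodic functions of $x_1$ with mean-square norms, uniformly in the period.
\end{proposition}

Since $\sum_{j>-J}\|Z_ju\|^2\lesssim4^{\sigma J}\|u\|_\Hs^2$, it follows that for $n\ge1$
\begin{equation}\label{decay2}
\|U[\La_J^n]f\|\lesssim2^{-cn}\,2^{\sigma J}\|f\|_\Hs.
\end{equation}

\subsection{Lipschitz Continuity in Sobolev Norms}\label{main}

\begin{theorem}\label{thm}
Let $2\le s\le\infty$ and $1/s+1/q=1/2$. Set $\alpha=1/2$ if $s>2$, and $\alpha=1$ if $s=2$. There exists $C$ such that for all $J\in\Z$, all $m\ge1$, all $f\in L^2\cap L^s$ and all $\tau\in W^{1,q}(\R^d;\R^d)$ with $\|\nabla\tau\|_\infty\le1/2$,
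\begin{equation}\label{finite}
\|S_J[\cP_{J,m}]L_\tau f-S_J[\cP_{J,m}]f\|\le C\,\|f\|_s\big(2^{-J}\|\tau\|_q+m^\alpha\|\nabla\tau\|_q\big).
\end{equation}
If $s<\infty$ and $0\ne f\in H^\sigma\cap L^\infty$ with $0<\sigma<1$, then
\begin{equation}\label{infinite}
\|S_J[\cP_J]L_\tau f-S_J[\cP_J]f\|\le C_\sigma\,\|f\|_2^{2/s}\|f\|_\infty^{2/q}\big(2^{-J}\|\tau\|_q+m_f^\alpha\|\nabla\tau\|_q\big),
\end{equation}
where $m_f=\log(2+2^{\sigma J}\|f\|_\Hs/\|f\|_2)$.
\end{theorem}

{\it Proof:} A dyadic dilation reduces the theorem to $J=0$. Since $S_0[\cP_0]$ is nonexpansive and $L_\tau$ is bounded on $L^2$, truncation and mollification reduce it to $f\in C_c^\infty$. Observe that $\tau$ is bounded, because it is Lipschitz and in $L^q$.

\medskip\noindent{\it Transport.}
For $0\le t\le1$, let $\varphi_t(x)=x-t\tau(x)$ and $f_t=(L_\tau f)\circ\varphi_t^{-1}$. Then $f_0=L_\tau f$, $f_1=f$, and
\[
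\partial_tf_t+v\cdot\nabla f_t=0\qquad\text{with}\qquad v=-\tau\circ\varphi_t^{-1}.
\]
The maps $\varphi_t$ are uniformly bi-Lipschitz. Hence the Lebesgue and $\Hs$ norms of $f_t$ are comparable to those of $f$, while $\|v\|_q\lesssim\|\tau\|_q$ and $\|\nabla v\|_q\lesssim\|\nabla\tau\|_q$. Each $u_p=U[p]f_t$ belongs to $H^1((0,1)\times\R^d)$. By Minkowski's inequality, it suffices to bound $\|\partial_tS_0[\cP_{0,m}]f_t\|$ for almost every $t$. We fix such a $t$ and write $f$ for $f_t$. From now on, all paths are in $\cP_0$.

Set $v^k=\zeta_k\star v$ and $v^\infty=v$. The defect of a path and the commutators are defined by
\[
D_p=\partial_tu_p+\dv(v^{k(p)}u_p),\qquad
E_l^ku=Z_l\dv(v^ku)-\dv(v^{k\wedge l}Z_lu).
\]
Then $D_\emptyset=f\dv v$, and
\begin{equation}\label{Y}
Y_{p,l}:=Z_lD_p-E_l^{k(p)}u_p=\partial_tZ_lu_p+\dv(v^{k(p)\wedge l}Z_lu_p).
\end{equation}
For a complex $H^1$ function $z$ and a real Lipschitz field $w$, the chain rule gives $\big|\partial_t|z|+\dv(w|z|)\big|\le|\partial_tz+\dv(wz)|$ almost everywhere. Therefore
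\begin{equation}\label{chain}
\sum_{r\in G^+}\|D_{p+2^lr}\|^2\le\|Y_{p,l}\|^2\qquad\text{for }l>0.
\end{equation}
Since $\|\partial_tA_0u_p\|^2=\sum_{l\le0}\|\partial_tZ_lu_p\|^2$, (\ref{Y}) also implies that $\|\partial_tS_0[\cP_{0,m}]f\|\le X_m+T$, where
\[
X_m^2=\sum_{|p|=m}\|D_p\|^2+\sum_{|p|<m}\sum_{l\le0}\|Y_{p,l}\|^2,\qquad
T^2=\sum_p\sum_{l\le0}\|\dv(v^lZ_lu_p)\|^2.
\]

The second quantity gives the translation term. Indeed $|\dv(v^lZ_lu)|\lesssim2^l(\theta_l\star|v|)(\theta_l\star|u|)$, and the first factor is slowly varying at scale $l$. Applying (\ref{LE2}) with $j=k=l$ gives
\begin{equation}\label{T}
T^2\lesssim\sum_{l\le0}4^l\int(\theta_l\star|v|)^2\,(\theta_l\star f^2)\lesssim\|v\|_q^2\|f\|_s^2.
\end{equation}

\medskip\noindent{\it Accumulation of errors.}
Let $\psi'$ be the array of kernels $\partial_b(x_a\psi(r^{-1}x))$, for $1\le a,b\le d$ and $r\in G^+$. Their Fourier transforms are $-\om_b\partial_a\hat\psi_r$, so they satisfy the hypotheses of (\ref{WB}). Define $\beta_i=2^i\,\theta_i\star|v^i-v^{i-1}|$ and
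\[
\cA_k(u)^2=\sum_{l\in\Z}\int|\nabla v^{k\wedge l}|^2|\psi'_l\star u|^2,\qquad
\cB_k(u)^2=\sum_{i\le k}\sum_{j\in\Z}2^{-|i-j|/4}\int\beta_i^2\,(\theta_j\star|u|)^2.
\]

\begin{lemma}\label{comm}
For all $k\in\Z\cup\{\infty\}$ and all real $u\in H^1$, $w\in L^2$,
\[
\sum_l\|E_l^ku\|^2\lesssim\cA_k(u)^2+\cB_k(u)^2,\qquad
\Big|\re\sum_l\langle Z_lw,E_l^ku\rangle\Big|\lesssim\|w\|\,\cB_k(u).
\]
\end{lemma}

This lemma is proved in Appendix \ref{appC}. The absence of $\cA_k$ from its second inequality is what produces the square root. Put
\[
a_n^2=\sum_{|p|=n}\cA_{k(p)}(u_p)^2,\qquad b_n^2=\sum_{|p|=n}\cB_{k(p)}(u_p)^2.
\]
Expanding $\sum_l\|Y_{p,l}\|^2$ and inserting (\ref{chain}) gives
\[
X_{n+1}^2\le X_n^2+CX_nb_n+C(a_n^2+b_n^2)\le(X_n+C'b_n)^2+Ca_n^2.
\]
An induction with the triangle inequality in $\R^2$ then proves that
\begin{equation}\label{X}
X_m\lesssim\|f\|_s\|\nabla v\|_q+\sum_{n<m}b_n+\Big(\sum_{n<m}a_n^2\Big)^{1/2}.
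\end{equation}

\medskip\noindent{\it The case $s>2$.}
Define
\[
H_n=\sup_k\ \theta_k\star\sum_{k(p)\ge k,\ |p|=n}u_p^2,\qquad\Gamma=(\cM|\nabla v|)^2+\sum_i\beta_i^2.
\]
By (\ref{LE1}), $H_n\lesssim\cM(f^2)$. Since $\hat\zeta(\om)-\hat\zeta(2\om)$ vanishes to second order at $0$, we can write $2^i(v^i-v^{i-1})=\eta_i\star\nabla v$, for a vector $\eta$ of Schwartz kernels with zero integral. The Littlewood--Paley inequality and the Fefferman--Stein vector-valued maximal inequality \cite{Stein} thus give
\begin{equation}\label{Gamma}
\|\Gamma\|_{q/2}\lesssim\|\nabla v\|_q^2\qquad(2\le q<\infty).
\end{equation}
We now show that
\begin{equation}\label{ab}
a_n^2+b_n^2\lesssim\int H_n\,\Gamma\qquad\text{and}\qquad\sum_{n\ge0}b_n^2\lesssim\int\cM(f^2)\,\Gamma.
\end{equation}

Fix $i$ and $j$, and let $h=i\wedge j$. Let $\Xi$ be a sum of terms $(\theta_j\star|u_p|)^2$ over paths with $k(p)\ge i$. One of $\beta_i^2$ and $\Xi$ is slowly varying at scale $h$, so $\int\beta_i^2\,\Xi\lesssim\int\beta_i^2\,(\theta_h\star\Xi)$. If the sum runs over all lengths, (\ref{LE2}) gives $\theta_h\star\Xi\lesssim2^{|i-j|/8}\cM(f^2)$. If it runs over the length $n$ only, (\ref{theta}) gives $\theta_h\star\Xi\lesssim H_n$. Summing over $j$ and $i$ proves both bounds on $b_n$.

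For $a_n$ we use Carleson's inequality \cite[Chapter II, \S2]{Stein}. It states that nonnegative functions $F_h$ and $\nu_h$, indexed by $h\in\Z$, satisfy
\begin{equation}\label{carl}
\sum_h\int F_h\nu_h\lesssim\int\Big(\sup_h\sup_{|y-x|\le2^{-h}}F_h(y)\Big)\Big(\sup_k\theta_k\star\sum_{h\ge k}\nu_h(x)\Big)dx.
\end{equation}
Take $F_h=|\nabla v^h|^2$, and let $\nu_h$ be the sum of $|\psi'_l\star u_p|^2$ over $|p|=n$ and $k(p)\wedge l=h$. The left side is then $a_n^2$, and the first supremum is $\lesssim\Gamma$. The sum $\sum_{h\ge k}\nu_h$ runs over $k(p)\ge k$ and $l\ge k$, so by (\ref{WB}) the second supremum is $\lesssim H_n$. This proves (\ref{ab}).

Since $s/2>1$, we have $\|\cM(f^2)\|_{s/2}\lesssim\|f\|_s^2$. H\"older's inequality with (\ref{Gamma}) and (\ref{ab}) bounds both $\sup_na_n$ and $(\sum_nb_n^2)^{1/2}$ by $C\|f\|_s\|\nabla v\|_q$. The Cauchy--Schwarz inequality in (\ref{X}) gives $X_m\lesssim\sqrt m\,\|f\|_s\|\nabla v\|_q$. Together with (\ref{T}), this proves (\ref{finite}).

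\medskip\noindent{\it The case $s=2$.}
Plancherel's formula gives $\cA_k(u)\lesssim\|\nabla v\|_\infty\|u\|$. Moreover $\beta_i^2\lesssim\theta_i\star|\eta_i\star\nabla v|^2\lesssim\|\nabla v\|_\infty^2$, so (\ref{WB}) implies
\[
\theta_k\star\sum_{j\ge k}\beta_{j+h}^2\lesssim(1+|h|)\|\nabla v\|_\infty^2.
\]
Apply (\ref{carl}) to $F_j=(\theta_j\star|u|)^2$ and $\nu_j=\beta_{j+h}^2$, and sum over $h$ with the weights $2^{-|h|/4}$. This gives $\cB_k(u)\lesssim\|\nabla v\|_\infty\|\cM u\|$. Hence $a_n+b_n\lesssim\|\nabla v\|_\infty\|U[\La_0^n]f\|$, and (\ref{finite}) follows from (\ref{X}).

\medskip\noindent{\it Infinite depth.}
We know that $H_n\lesssim\|f\|_\infty^2$ and $H_n\lesssim\cM(\sum_{|p|=n}u_p^2)$. For $2<s<\infty$, the weak $L^1$ bound for $\cM$ thus gives $\|H_n\|_{s/2}^{1/2}\lesssim\|f\|_\infty^{2/q}\|U[\La_0^n]f\|^{2/s}$. By (\ref{ab}),
\[
a_n+b_n\lesssim\|\nabla v\|_q\,\|f\|_\infty^{2/q}\,\|U[\La_0^n]f\|^{2/s},
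\]
and we have just seen that this also holds for $s=2$. By (\ref{decay2}), if $C$ is large then the layers $n\ge Cm_f$ contribute at most $C'\|\nabla v\|_q\|f\|_\infty^{2/q}\|f\|_2^{2/s}$ to (\ref{X}). The earlier layers are bounded as before, with $\|f\|_s\le\|f\|_2^{2/s}\|f\|_\infty^{2/q}$. Letting $m$ go to $\infty$ proves (\ref{infinite}). $\Box$

\medskip
Bounded integrable functions of bounded variation belong to $H^\sigma$ for $\sigma<1/2$. For such images, the full scattering transform is therefore Lipschitz continuous in the $W^{1,q}$ norm of the displacement, for every $q>2$.

\subsection{Discontinuous Displacements}\label{rough}

We now allow $x-\tau(x)$ to fold or to tear. Write $\|\tau\|_{J,q}=2^{-J}\|\tau\|_q+\|\nabla\tau\|_q$. For $q=1$ we allow any $\tau\in BV(\R^d;\R^d)$, and $\|\nabla\tau\|_1$ is then its total variation.

\begin{corollary}\label{cor}
Let $f\in L^2(\R^d)$ be a Borel function and $\|\tau\|_{J,q}<\infty$. If $2\le q<\infty$ and $1/s+1/q=1/2$, with $f$ and $L_\tau f$ in $L^s$, then
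\[
\|S_J[\cP_{J,m}]L_\tau f-S_J[\cP_{J,m}]f\|\le C\sqrt m\,(\|f\|_s+\|L_\tau f\|_s)\,\|\tau\|_{J,q}.
\]
If $1\le q\le2$ and $f$ is bounded, then
\[
\|S_J[\cP_{J,m}]L_\tau f-S_J[\cP_{J,m}]f\|\le C\sqrt m\,\sup|f|\;\|\tau\|_{J,q}^{q/2}.
\]
\end{corollary}

{\it Proof:} Take $J=0$. We use Lipschitz truncation \cite[Section 6.6]{EG}. Outside a null set,
\[
|\tau(x)-\tau(y)|\le C_d|x-y|\big(\cM|\nabla\tau|(x)+\cM|\nabla\tau|(y)\big).
\]
Let $E$ be the union of this null set, of $\{\cM|\nabla\tau|>1/(4C_d)\}$ and of $\{|\tau|>1\}$. The weak maximal inequality gives $|E|\lesssim\|\tau\|_{0,q}^q$. Kirszbraun's theorem, followed by a projection on the unit ball, provides a $1/2$-Lipschitz field $\tilde\tau$ with $|\tilde\tau|\le1$ and $\tilde\tau=\tau$ outside $E$. Almost everywhere outside $E$, $\nabla\tilde\tau$ equals the absolutely continuous part of $\nabla\tau$. Hence $\|\tilde\tau\|_{0,q}\lesssim\|\tau\|_{0,q}$.

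If $q\ge2$, then $\|L_\tau f-L_{\tilde\tau}f\|\lesssim|E|^{1/q}(\|L_\tau f\|_s+\|f\|_s)$. If $q\le2$, this norm is at most $2|E|^{1/2}\sup|f|$, and $\|\tilde\tau\|_{0,2}^2\lesssim\|\tilde\tau\|_{0,q}^q$. In both cases we conclude by nonexpansiveness and by (\ref{finite}) applied to $\tilde\tau$, with $s=\infty$ in the second case. $\Box$

\section{Optimal Dependence on Depth}\label{sec3}

This section shows that Theorem \ref{thm} is sharp for $s>2$, and that its square root does not extend to $s=2$. Both results hold for every wavelet of Section \ref{sec2}, in every dimension.

\begin{theorem}\label{lower}
There exists $c>0$ such that the following holds for all $J\in\Z$ and all large $m$.
\begin{enumerate}
\item[(i)] For $2\le s\le\infty$ and $1/s+1/q=1/2$, there exist nonzero $f\in L^2\cap L^\infty$ and $\tau\in C_c^\infty$, with $\|\nabla\tau\|_\infty\le1/2$, such that
\[
\|S_J[\cP_{J,m}]L_\tau f-S_J[\cP_{J,m}]f\|\ge c\sqrt m\,\|f\|_s\|\tau\|_{J,q}.
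\]
\item[(ii)] There exist nonzero $f\in L^2$ and $\tau\in W^{1,\infty}$, with $\|\nabla\tau\|_\infty\le1/2$, such that
\[
\|S_J[\cP_{J,m}]L_\tau f-S_J[\cP_{J,m}]f\|\ge c\,m^{3/4}(\log m)^{-1/4}\,\|f\|_2\|\tau\|_{J,\infty}.
\]
\end{enumerate}
\end{theorem}

The left sides increase with $m$, so none of these norms gives a bound which is uniform in depth. By dilation we take $J=0$. The examples are built from periodic patterns at widely separated scales, and we denote by $\chi$ the indicator function of the unit ball.

\subsection{Periodic Scattering and Separated Scales}

A bounded real periodic function $h$ on $\R$ is considered as a function of $x_1$, and $\|h\|$ is its mean-square norm. For $p\in\cP_\infty$, let $\oS h(p)$ be the mean value of $U[p]h$. The map $h\mapsto\oS h\in\ell^2(\cP_\infty)$ is translation invariant and positively homogeneous. It is nonexpansive on functions of a given period. The \emph{mean length} of $\mathbf b\in\ell^2(\cP_\infty)$ is $\sum_p|p|\,|\mathbf b(p)|^2$.

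\begin{lemma}\label{periodic}
Suppose that $h$ is locally in $H^\sigma$ with $0<\sigma<1$, and let $h_\xi(y)=h(\xi y)$ for $\xi>0$. Then $\|\oS h_\xi\|=\|h\|$, the mean length of $\oS h_\xi$ is bounded uniformly in $\xi$, and
\[
\|\oS h_{\mu\xi}-\oS h_\xi\|\le C_h|\mu-1|\qquad\text{for }1/2\le\mu\le2.
\]
\end{lemma}

{\it Proof:} The energy of layer $n+1$ is the energy of layer $n$ after removing the means. Proposition \ref{decay} and Poincar\'e's inequality thus give $\|U[\La_\infty^n]h_\xi\|\le C_h2^{-cn}$, uniformly in $\xi$. This proves the first two statements.

The coefficients $\oS h_{\mu\xi}$ are computed from $h_\xi$ with the filters $\hat\psi_\la(\mu\,\cdot)$. Let $\mathbf u_n$ and $\mathbf u_n'$ be the layers of the two cascades. The real inner product between the two wavelet transforms, means included, is a Fourier multiplier. By (\ref{LP}), its symbol is
\[
1-\frac14\sum_{\la\in2^\Z\times G}\big(\hat\psi_\la(\om)-\hat\psi_\la(\mu\om)\big)^2=1-O((\mu-1)^2).
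\]
Taking moduli can only increase a real inner product. Hence
\[
\langle\mathbf u_n,\mathbf u_n'\rangle\le\langle\mathbf u_{n+1},\mathbf u_{n+1}'\rangle+\sum_{|p|=n}\oS h_\xi(p)\,\oS h_{\mu\xi}(p)+C(\mu-1)^2\|\mathbf u_n\|\|\mathbf u_n'\|.
\]
Summing over $n$ gives $\langle\oS h_\xi,\oS h_{\mu\xi}\rangle\ge\|h\|^2-C_h(\mu-1)^2$, which proves the last statement. $\Box$

\medskip
The next lemma is a form of two-scale convergence \cite{Allaire}. We write $2^Np$ for the path whose elements are multiplied by $2^N$.

\begin{lemma}\label{twoscale}
Let $\ell:\R\to\R$ be increasing and piecewise affine. Let $F(x,y)$ be a uniform limit of finite sums $\sum_i1_{B_i}(x)h_i(y)$, where the $B_i$ are disjoint Borel subsets of a fixed ball and the $h_i$ are bounded and $1$-periodic. Set $f_N(x)=F(x,2^N\ell(x_1))$. For all $p\in\cP_\infty$ and $p'\in\cP_0$, as $N\to\infty$,
\[
S_0[2^Np+p']f_N\to S_0[p']F_p\ \text{ in }L^2,\qquad\text{where }F_p(x)=\oS\big[F(x,\ell'(x_1)\,\cdot)\big](p).
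\]
\end{lemma}

{\it Proof:} By nonexpansiveness we may suppose that $F$ is a finite sum, and that $\ell$ is affine with slope $\ell_i$ on each $B_i$. For a bounded function $g$,
\[
\|(1_Bg)\star\psi_{2^N\la}-1_B(g\star\psi_{2^N\la})\|\le\|g\|_\infty\int|\psi_{2^N\la}(z)|\,\|1_B(\cdot-z)-1_B\|\,dz,
\]
which tends to $0$. An induction on $|p|$ shows that $U[2^Np]f_N$ is within $o(1)$ in $L^2$ of
\[
\sum_i1_{B_i}(x)\,\big(U[p]h_i(\ell_i\,\cdot)\big)(2^Nx_1+c_{i,N}),
\]
for some shifts $c_{i,N}$. These functions are uniformly bounded, have a fixed bounded support, and converge weakly to $F_p$. Their Fourier transforms thus converge pointwise and boundedly, so their convolutions with any fixed filter converge in norm. The remaining operators in $S_0[p']$ are continuous. $\Box$

\medskip
We shall iterate this lemma on pairs $f,g$ with several scales $N_1\gg N_2\gg\cdots$, which are sent to infinity in this order. Suppose that their coefficients along $2^{N_1}p_1+2^{N_2}p_2+\cdots$ converge to $\Phi(p_1,p_2,\dots)$ and $\Phi'(p_1,p_2,\dots)$. Finitely many tuples give distinct paths of $\cP_0$ once the scales are separated. Hence
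\begin{equation}\label{fatou}
\liminf\|S_0[\cP_{0,m}]f-S_0[\cP_{0,m}]g\|^2\ge\sum_{|p_1|+|p_2|+\cdots<m}\|\Phi-\Phi'\|^2.
\end{equation}
Consider a tensor product of $O(n)$ unit vectors of bounded mean length. By Markov's inequality, its squared norm over the tuples of total length at least $m$ is $O(n/m)$. We take $n=\lfloor m/C_1\rfloor$, with a constant $C_1$ large enough to make this tail as small as needed.

We denote $e(y)=\sqrt2\cos2\pi y$ and $\mathbf e=\oS e$. This unit vector vanishes at $\emptyset$, and for real $a,b$
\begin{equation}\label{qubit}
\oS(a+be)=a\,1_{\{\emptyset\}}+|b|\,\mathbf e.
\end{equation}

\subsection{Bounded Signals}

{\it Proof of Theorem \ref{lower}(i):} Let $h$ be the $1$-periodic extension of $\sqrt2\,1_{[0,1/2)}$. The energy of $\oS h_\xi$ on the paths which begin with $\la$ is $\|h_\xi\star\psi_\la\|^2$. It tends to $0$ as $\xi\to\infty$, and for some $\la$ it does not vanish identically. Some coordinate of $\oS h_\xi$ is therefore a nonconstant function of $\xi$. Being locally Lipschitz, it has a nonzero derivative at some $\xi$, which we fix. Let $\mu=1+n^{-1/2}$. For large $n$, the unit vectors $\mathbf b=\oS h_\xi$ and $\mathbf b'=\oS h_{\mu\xi}$ satisfy $0\le\langle\mathbf b,\mathbf b'\rangle\le1-c/n$.

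Define
\[
f(x)=\chi(x)\sum_{\om\in\{0,1\}^n}2^{-(n+1)/2}\,e(2^{N_\om}x_1)\prod_{k=1}^nh\big(2^{N_k}\xi x_1-\om_k/2\big).
\]
The products have disjoint supports, so $|f|\le\chi$. Let $\tau(x)$ be $(1-\mu)x$ multiplied by a fixed smooth cutoff with values in $[0,1]$, equal to $1$ for $|x|\le2$. Then $L_\tau f(x)=f(\mu x)$ and $\|\tau\|_{0,q}\lesssim n^{-1/2}$.

Send the scales $N_\om$ to infinity one after the other, and then $N_1,\dots,N_n$. Keep the tuples in which exactly one of the paths $p_\om$ is nonempty. Lemma \ref{twoscale} and (\ref{qubit}) show that the limit coefficients of $f$ are
\[
2^{-(n+1)/2}\,\mathbf e(p_\om)\prod_k\mathbf b(p_k)\,A_0\chi.
\]
Those of $L_\tau f$ are obtained by replacing $\mathbf e$, $\mathbf b$ and $\chi$ by $\oS e_\mu$, $\mathbf b'$ and $\chi(\mu\,\cdot)$. After summing over the $2^n$ values of $\om$, their squared distance is at least
\[
\|A_0\chi\|\,\|A_0\chi(\mu\,\cdot)\|\,\big(1-\langle\mathbf b,\mathbf b'\rangle^n\big)\ge c'>0.
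\]
If $C_1$ is large, (\ref{fatou}) shows that the scattering distance is bounded below by a positive constant for suitable finite scales. Since $\|f\|_s\|\tau\|_{0,q}\lesssim m^{-1/2}$, this proves (i). $\Box$

\subsection{Coherent Errors at the Endpoint}

To exceed $\sqrt m$, we construct a signal on which $n$ small deformations, acting at different scales, add their effects in a single phase. The signal is sparse, which allows us to keep their gradients from adding up.

\medskip\noindent{\it Proof of Theorem \ref{lower}(ii):} Let $\delta=(\epsilon_0/(n\log n))^{1/4}$, where $\epsilon_0$ is a small absolute constant. Choose a dyadic rational $t$ such that
\begin{equation}\label{t}
n\delta t\int_0^1|e|=\pi+o(1).
\end{equation}
Then $t\asymp n^{-3/4}(\log n)^{1/4}$ and $nt^2\to0$.

\medskip\noindent{\it A signal on the torus.}
The functions $h=(2+e)/\sqrt5$ and $h^\perp=(2e-1)/\sqrt5$ are orthonormal. The function $h$ is positive, and so are its coordinates in the basis $(1,e)$. On $(\R/\Z)^n$, define
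\[
F_0=h^{\otimes n},\qquad F_1=h_1^{\otimes n}\ \text{ with }\ h_1=\frac{h+i\delta h^\perp}{\sqrt{1+\delta^2}},\qquad F^\pm=F_0\pm\tfrac12\re F_1.
\]
Since $\int F_1^2\ge0$, we have $\|F^+-F^-\|^2=\|\re F_1\|^2\ge1/2$.

Let $\Sigma$ be the nonexpansive map which applies $\oS$ to $y_1$, then to $y_2$, and so on. Let $\Sigma_0$ be the linear isometry obtained by replacing $|b|$ by $b$ in (\ref{qubit}). We claim that
\begin{equation}\label{linear}
\|\Sigma F^\pm-\Sigma_0F^\pm\|=o(1).
\end{equation}
Let $F^{(k)}$ be the expansion of $F$ in the basis $(1,e)$ along its first $k$ variables. By (\ref{qubit}) and nonexpansiveness, $\|\Sigma F-\Sigma_0F\|$ is at most twice the sum over $k\le n$ of the norms of the negative parts of $F^{(k)}$.

We have $F_0^{(k)}>0$. Under the product probability measure with density $(F_0^{(k)})^2$,
\[
\Pi:=\frac{|F_1^{(k)}|^2}{(F_0^{(k)})^2}=\prod_{l=1}^n\frac{1+\delta^2R_l^2}{1+\delta^2},
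\]
where $R_l$ is the ratio of $h^\perp$ to $h$, in coordinates if $l\le k$ and in values if $l>k$. These variables are independent and uniformly bounded, with $\mathbb ER_l^2=1$. Hoeffding's lemma gives $\mathbb E\Pi^\nu\le\exp(C\nu^2n\delta^4)$. The negative part of $(F^\pm)^{(k)}$ thus has a squared norm at most
\[
\mathbb E\big[\tfrac14\Pi\,1_{\Pi>4}\big]\le4^{-\nu}\exp(C\nu^2n\delta^4)\le n^{-3},
\]
if $\nu=3\log n$ and $\epsilon_0$ is small. This proves (\ref{linear}).

\medskip\noindent{\it A deformation on the torus.}
Let $\mu(y)=1+t\operatorname{sign}e(y)$ and $\gamma(y)=\int_0^y\mu$. The operator $\cV g=\sqrt\mu\,(g\circ\gamma)$ is unitary on $L^2(\R/\Z)$. On the span of $1$ and $e$ it satisfies $\|\cV g-g\|\lesssim t\|g\|$, so $\re\langle\cV g,g\rangle=1-O(t^2)$ for unit vectors. Moreover
\[
\langle\cV h^\perp,h\rangle-\langle\cV h,h^\perp\rangle=\langle\cV e,1\rangle-\langle\cV1,e\rangle=-t\int_0^1|e|+O(t^2).
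\]
It follows that
\[
\langle\cV h_1,h_1\rangle=1-\frac{i\delta t}{1+\delta^2}\int_0^1|e|+O(t^2).
\]
By (\ref{t}), we get $\langle\cV h,h\rangle^n\to1$ and $\langle\cV h_1,h_1\rangle^n\to-1$. Therefore
\begin{equation}\label{flip}
\|\cV^{\otimes n}F^+-F^-\|=o(1).
\end{equation}

\medskip\noindent{\it Realization in $\R^d$.}
Fix a smooth $1$-periodic function $\rho\ge0$ of norm $1$, supported in $I=[1/4,3/4]+\Z$. With integer scales $N_1'\gg N_1\gg\cdots\gg N_n'\gg N_n\gg1$, set
\[
f(x)=\chi(x)\,F^+(2^{N_1}x_1,\dots,2^{N_n}x_1)\prod_{k=1}^n\rho(2^{N_k'}x_1).
\]
For $\mu=1\pm t$, let $\kappa_\mu$ be a piecewise affine homeomorphism of $\R$ which fixes the integers and commutes with integer translations. We choose it with slope $1/\mu$ on $\kappa_\mu^{-1}(I)$ and with slopes $1+O(t)$ elsewhere. Then $\rho^\mu=\rho\circ\kappa_\mu$ satisfies $\|\rho^\mu\|^2=\mu$ and $\|\rho^\mu-\rho\|\lesssim t$.

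Let $\Omega_k=\{w:2^{N_l'}w\in I\text{ for all }l>k\}$, so that $\Omega_n=\R$. Define $\varphi_k(w)=w$ outside $\Omega_k$, and on $\Omega_k$
\[
\varphi_k(w)=2^{-N_k'}\kappa_{\mu(y)}(z),\qquad\text{with }y=2^{N_k}w\text{ and }z=2^{N_k'-N_k}\gamma(y).
\]
For separated scales this map is continuous. Indeed $z$ is an integer at the jumps of $\mu(y)$, because $t$ is dyadic, and the endpoints of $\Omega_k$ are in $2^{-N_k}\Z$. The map fixes $2^{-N_k}\Z$, and hence preserves $\Omega_l$ for $l\ge k$. Its slope is $1+O(t)$, and is exactly $1$ where $\varphi_k(w)\in\Omega_{k-1}$.

Put $w_n=x_1$, $w_{k-1}=\varphi_k(w_k)$ and $\tau(x)=(x_1-w_0,0,\dots,0)$. As $k$ decreases, all slopes equal $1$ until the first time that $w_{k-1}\notin\Omega_{k-1}$. After that step the remaining maps act as the identity. At most one factor of the derivative thus differs from $1$, so
\[
\|\nabla\tau\|_\infty\lesssim t\qquad\text{and}\qquad\|\tau\|_\infty\le2^{1-N_n}.
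\]

Let $y_k=2^{N_k}w_k$ and $z_k=2^{N_k'-N_k}\gamma(y_k)$. As the scales separate, $L_\tau f$ is within $o(1)$ in $L^2$ of
\begin{equation}\label{model}
\chi(x)\,F^+(\gamma(y_1),\dots,\gamma(y_n))\prod_k\rho^{\mu(y_k)}(z_k).
\end{equation}
Indeed, both vanish unless $w_k\in\Omega_k$ for all $k$. In that case $2^{N_k'}w_{k-1}=\kappa_{\mu(y_k)}(z_k)$ and $|2^{N_k}w_{k-1}-\gamma(y_k)|\le2^{N_k-N_k'}$. Moreover $|w_0-w_{k-1}|\le2^{1-N_{k-1}}$ for $k>1$.

The function $w_k$ is piecewise affine in $x_1$ and depends only on the scales of index $l>k$. Its slope is $1$ wherever $\prod_{l>k}\rho^{\mu(y_l)}(z_l)\ne0$. We can therefore apply Lemma \ref{twoscale} to (\ref{model}) in the order $z_1,y_1,z_2,y_2,\dots$, with slope $\mu(y_k)$ for $z_k$ and slope $1$ for $y_k$. The variable $z_k$ produces the nonnegative factor $\sqrt{\mu(y_k)}\,\mathbf r_{\mu(y_k)}(p_k')$, where
\[
\mathbf r_\mu=\mu^{-1/2}\,\oS[\rho^\mu(\mu\,\cdot)].
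\]
By Lemma \ref{periodic}, $\mathbf r_\mu$ is a unit vector within $O(t)$ of $\mathbf r=\oS\rho$. Nonnegative factors commute with $\oS$ in the other variables. The limit coefficients of $f$ and $L_\tau f$ are thus $A_0\chi$ multiplied respectively by
\[
\prod_k\mathbf r(p_k')\;\Sigma F^+\qquad\text{and}\qquad\Sigma\Big[\prod_k\mathbf r_{\mu(y_k)}(p_k')\;\cV^{\otimes n}F^+\Big].
\]

Uniformly in $y$,
\[
\Big\|\bigotimes_k\mathbf r_{\mu(y_k)}-\mathbf r^{\otimes n}\Big\|^2=2-2\prod_k\langle\mathbf r_{\mu(y_k)},\mathbf r\rangle\lesssim nt^2=o(1).
\]
By (\ref{flip}), (\ref{linear}) and the nonexpansiveness of $\Sigma$, the two families of coefficients are within $o(1)$ of $\mathbf r^{\otimes n}\otimes\Sigma_0F^+$ and $\mathbf r^{\otimes n}\otimes\Sigma_0F^-$. These vectors are at a distance at least $2^{-1/2}$. Each is a combination of three tensor products of unit vectors with bounded mean length. If $C_1$ is large, (\ref{fatou}) gives a scattering distance at least $\|A_0\chi\|/2$ for suitable finite scales.

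Finally, $\|f\|$ converges to $\|\chi\|\,\|F^+\|\lesssim1$ as the scales separate, and $\|\tau\|_{0,\infty}\lesssim t$. Since $t\asymp m^{-3/4}(\log m)^{1/4}$, this proves (ii). $\Box$

\appendix

\section{Proof of Proposition \ref{LE}}\label{appA}

By dilation and translation we take $k=1$, so that the paths are those of $\cP_0$, and we evaluate the inequalities at $x=0$. Define
\[
N_j(g)=\|\zeta_j\star|g|\,\|^2,\qquad Q(g)=\sum_{j\ge0}2^{-j/8}N_j(g)\lesssim\|g\|^2.
\]
These quantities are extended to families by summation. We first show that $Q$ grows along the cascade, unless the energy is output.

\begin{lemma}\label{descent}
There exist $M$ and $C$ such that any nonnegative $u\in L^2$ satisfies
\[
Q(u)\le\tfrac14Q(U[\La_0^M]u)+C\|S_0[\cP_{0,M}]u\|^2.
\]
\end{lemma}

{\it Proof:} Since $\zeta\ge0$, we have $\zeta_j\star U[\la]g\ge|\zeta_j\star g\star\psi_\la|$. For $g\ge0$ and any $J$, this implies
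\begin{equation}\label{mono}
N_j(U[\La_J]g)\ge N_j(g)-\|A_Jg\|^2.
\end{equation}
Fix an integer $K\geq1$, let $j\ge K$ and put $h=j-K$. Set
\[
x_n=N_j(U[\La_{-h}^n]u),\qquad y_n=\|A_{-h}U[\La_{-h}^n]u\|^2.
\]
Then $x_{n+1}\ge x_n-y_n$ by (\ref{mono}), and $x_n\le C_Ky_n$ by (\ref{pos}). Choose $M\ge C_K$. Averaging the inequalities $x_0\le x_n+\sum_{i<M}y_i$ over $n<M$ gives $N_j(u)\le2\sum_{n<M}y_n$.

For each $p\in\cP_{-h,M}$, (\ref{pos}) gives
\[
\|A_{-h}U[p]u\|^2\lesssim\|A_{-h}(\zeta_h\star U[p]u)\|^2\le\|A_0U[p]u\|^2+\sum_{1<|\la|\le2^h}N_h(U[p+\la]u).
\]
These paths $p+\la$ have length at most $M$, and none is a prefix of another. We extend them to length $M$ by iterating (\ref{mono}) with $J=0$. This yields
\[
N_j(u)\le C_0\Big(N_{j-K}(U[\La_0^M]u)+\|S_0[\cP_{0,M}]u\|^2\Big),
\]
where $C_0$ does not depend on $K$. For $0\le j<K$, (\ref{pos}) gives $N_j(u)\le C_K\|A_0u\|^2$. Summing with the weights $2^{-j/8}$ and choosing $K$ so that $C_02^{-K/8}\le1/4$ proves the lemma. $\Box$

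\medskip
We now localize with the weight $\varrho(x)=\theta(\epsilon x)^{1/2}$, for a dyadic $\epsilon\le1$ to be chosen. Constants are independent of $\epsilon$ until it is fixed. If $|\kappa|\lesssim\Theta:=(1+|x|)^{-d-1}$ and $j\ge0$, we claim that
\begin{equation}\label{com}
\|\varrho\,(\kappa_j\star u)-\kappa_j\star(\varrho u)\|^2\lesssim\epsilon2^{-j}N_j(\varrho u).
\end{equation}
As an operator acting on $\varrho u$, this difference has a kernel bounded by a multiple of
\[
\Theta_j(x-y)\,\min\big(1,\epsilon2^{-j}+\epsilon|x-y|\big)\,\big(1+\varrho(x)/\varrho(y)\big).
\]
This majorant is slowly varying in $y$ at scale $j$, so $|\varrho u|$ can be replaced by $\zeta_j\star|\varrho u|$. The Cauchy--Schwarz inequality then proves (\ref{com}), because
\[
\int\Theta_j(z)\min(1,\epsilon2^{-j}+\epsilon|z|)^2dz\lesssim\epsilon2^{-j}\qquad\text{and}\qquad\Theta_j\star\varrho^2\lesssim\varrho^2.
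\]
With $\epsilon=1$, (\ref{com}) and Plancherel's formula give $\sum_{l\ge0}\|\varrho\,(\kappa_l\star u)\|^2\lesssim\|\varrho u\|^2$. This is (\ref{WB}).

Let $\mathbf z_n=\{\varrho u_p\}_{p\in\La_0^n}$, $Q_n=Q(\mathbf z_n)$ and $o_n=\|A_0\mathbf z_n\|^2$. Apply (\ref{com}) to the wavelets, and use $\|Z_jz\|^2\lesssim N_j(z)$ for the cross terms. We obtain
\begin{align}
\|\mathbf z_{n+1}-U[\La_0]\mathbf z_n\|^2&\lesssim\epsilon Q_n,\label{pert}\\
\|\mathbf z_{n+1}\|^2+o_n&\le\|\mathbf z_n\|^2+C\epsilon^{1/2}Q_n.\label{energy}
\end{align}
By (\ref{pert}) and nonexpansiveness, $\|\mathbf z_{n+i}-U[\La_0^i]\mathbf z_n\|^2\lesssim\epsilon\sum_{n\le l<n+M}Q_l$ for $i\le M$. For $n\ge1$ the family $\mathbf z_n$ is nonnegative. Since $Q(g)\le2Q(g')+C\|g-g'\|^2$, Lemma \ref{descent} gives
\[
Q_n\le\tfrac12Q_{n+M}+C\sum_{n\le l<n+M}(o_l+\epsilon Q_l).
\]
We sum this over $1\le n<m$. We also use $Q_0\lesssim\|\varrho f\|^2$, and $Q_l+o_l\lesssim\|\mathbf z_m\|^2$ for $m\le l\le m+M$, which follows from (\ref{energy}). This gives
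\[
\sum_{n<m}Q_n\le\big(\tfrac12+C\epsilon\big)\sum_{n<m}Q_n+C\Big(\|\varrho f\|^2+\|\mathbf z_m\|^2+\sum_{n<m}o_n\Big).
\]
On the other hand, summing (\ref{energy}) gives
\[
\|\mathbf z_m\|^2+\sum_{n<m}o_n\le\|\varrho f\|^2+C\epsilon^{1/2}\sum_{n<m}Q_n.
\]
All these sums are finite. For a small fixed $\epsilon$ we can absorb the terms in $Q_n$, and
\[
\sup_m\|\mathbf z_m\|^2+\sum_{n\ge0}Q_n\lesssim\|\varrho f\|^2.
\]

Now $\varrho^2\asymp\theta_1$, so the first term gives (\ref{LE1}). The second gives (\ref{LE2}), because $\|\varrho\,(\theta_j\star|u|)\|^2\lesssim N_j(\varrho u)$ for $j\ge0$. To verify this last inequality, use $\theta_j\lesssim\theta_j\star\chi_j$, where $\chi$ is the indicator of the unit ball. Convolution with $\theta_j$ is bounded on $L^2(\varrho^2dx)$ by (\ref{theta}), and $\varrho\,(\chi_j\star|u|)\lesssim\zeta_j\star|\varrho u|$. $\Box$

\section{Proof of Proposition \ref{decay}}\label{appB}

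The proof is the same on $\R^d$ and for periodic functions. The wavelet transform preserves the seminorms $\Hs$ and $\dot H^1$, and the modulus does not increase them. They are thus nonincreasing along the cascade.

We first show that for any $\epsilon>0$ there exists $M$ such that all $u\ge0$ in $H^1$ satisfy
\begin{equation}\label{claim}
\|U[\La_\infty^M]u\|_\Hs^2\le\epsilon\big(\|u\|^2+\|\nabla u\|^2\big).
\end{equation}
Fix $J$ and let $u_p=U[p]u$. For $l\le-J$, (\ref{theta}) and (\ref{pos}) give
\[
\|Z_lu_p\|_\Hs\lesssim\|Z_lu_p\|^{1-\sigma}\|\nabla Z_lu_p\|^\sigma\lesssim2^{\sigma l}\|A_Ju_p\|.
\]
We stop each path which leaves $\cP_J$ at its first exit. The total contribution of these paths to (\ref{claim}) is
\[
\lesssim4^{-\sigma J}\sum_{p\in\cP_J}\|A_Ju_p\|^2\le4^{-\sigma J}\|u\|^2.
\]
For the other paths, (\ref{pos}) gives $\|u_p\|^2\le C_{j,J}\|A_Ju_p\|^2+C4^{-j}\|\nabla u_p\|^2$ for any $j$. Summing over $p\in\La_J^n$ and averaging over $n<M$, we get
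\[
\|U[\La_J^M]u\|^2\le C_{j,J}M^{-1}\|u\|^2+C4^{-j}\|\nabla u\|^2.
\]
Moreover $\|U[\La_J^M]u\|_\Hs\lesssim\|U[\La_J^M]u\|^{1-\sigma}\|\nabla u\|^\sigma$. Choosing $J$, then $j$, then $M$ large proves (\ref{claim}).

We apply (\ref{claim}) to each $U[2^jr]f$, after a dilation by $2^j$. Since $|\hat\psi(\om)|\lesssim|\om|\wedge|\om|^{-2}$,
\[
\|U[\La_\infty^{M+1}]f\|_\Hs^2\le\epsilon\sum_j4^{\sigma j}\big(\|Z_jf\|^2+4^{-j}\|\nabla Z_jf\|^2\big)\le C\epsilon\|f\|_\Hs^2.
\]
Choosing $C\epsilon\le1/2$ and iterating proves the proposition. $\Box$

\section{Proof of Lemma \ref{comm}}\label{appC}

Let $\delta^i=v^i-v^{i-1}$. Its spectrum is in a ball of radius $O(2^i)$, so $|\nabla^\nu\delta^i|\lesssim2^{(\nu-1)i}\beta_i$ for $\nu=0,1,2$. Let $R_i(x,y)=\delta^i(y)-\delta^i(x)-\nabla\delta^i(x)(y-x)$. Since $\beta_i$ is slowly varying at scale $i$,
\begin{equation}\label{taylor}
|\nabla\delta^i(x)-\nabla\delta^i(y)|+\frac{|R_i(x,y)|}{|x-y|}\lesssim\min(1,2^i|x-y|)\,\big(\beta_i(x)+\beta_i(y)\big).
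\end{equation}
As $v$ is bounded, $\|\nabla v^i\|_\infty\to0$ when $i\to-\infty$. Hence $\nabla v^h=\sum_{i\le h}\nabla\delta^i$ for $h\in\Z$.

We write $B_{i,j}=\|\beta_i\,(\theta_j\star|u|)\|$. Both $\beta_i$ and $\theta_l$ are slowly varying at scale $i\vee l$, so
\begin{equation}\label{B}
\|\theta_l\star(\beta_i|u|)\|\lesssim B_{i,i\vee l}.
\end{equation}

\medskip\noindent{\it Principal part.}
For a smooth vector field $V$, the difference $Z_l\dv(Vu)-\dv(VZ_lu)$ is equal to
\[
\int\nabla\psi_l(x-y)\cdot\big(V(y)-V(x)\big)u(y)\,dy-\dv V(x)\,Z_lu(x).
\]
A Taylor expansion with $V=v^{k\wedge l}$ gives $E_l^ku=P_l+\sum_{i\le k}P_{l,i}$. The principal part is
\[
P_l=-\sum_{a,b}\partial_av_b^{k\wedge l}\,(\psi_l^{ab}\star u),\qquad\psi_l^{ab}=\partial_b(x_a\psi_l),
\]
and it satisfies $\sum_l\|P_l\|^2\lesssim\cA_k(u)^2$. The remainders are
\[
P_{l,i}(x)=\int\nabla\psi_l(x-y)\cdot R_i(x,y)\,u(y)\,dy\quad\text{if }i\le l,\qquad P_{l,i}=Z_l\dv(\delta^iu)\quad\text{if }i>l.
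\]

If $i\le l$, we use (\ref{taylor}), with $\min(1,t)\le t^{1/2}$ and $|x|^{3/2}|\nabla\psi(x)|\lesssim\theta(x)$, to get
\[
|P_{l,i}|\lesssim2^{(i-l)/2}\big(\beta_i\,(\theta_l\star|u|)+\theta_l\star(\beta_i|u|)\big).
\]
If $i>l$, then $|P_{l,i}|\lesssim2^{l-i}\,\theta_l\star(\beta_i|u|)$. In both cases (\ref{B}) gives $\|P_{l,i}\|\lesssim2^{-|l-i|/2}B_{i,i\vee l}$. By the Cauchy--Schwarz inequality,
\[
\sum_l\Big(\sum_{i\le k}\|P_{l,i}\|\Big)^2\lesssim\cB_k(u)^2.
\]
This proves the first inequality of the lemma. It reduces the second one to $\|\re\sum_lZ_l^*P_l\|\lesssim\cB_k(u)$.

\medskip\noindent{\it Cancellation.}
Fix $a,b$ and let $c_l=\partial_av_b^{k\wedge l}$. The multiplier of $\sum_lZ_l^*(\psi_l^{ab}\star\cdot)$ is
\[
-\tfrac12\,\om_b\,\partial_a\sum_{\la\in\La_\infty}\hat\psi_\la(\om)^2.
\]
It is real, and by (\ref{LP}) its even part vanishes. For real $u$, we therefore have
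\begin{equation}\label{cancel}
\re\sum_lZ_l^*(\psi_l^{ab}\star u)=0.
\end{equation}

We must bound the real function $Y=\re\sum_lZ_l^*(c_l\,\psi_l^{ab}\star u)$, whose squared norm is $\sum_h\|Z_hY\|^2$. By (\ref{cancel}), we may replace $c_l(z)$ by $c_l(z)-c_h(x)$ when computing $Z_hY(x)$. Put $n=h\wedge l$. The wavelets have zero integral, and they are $O((1+|x|)^{-d-2})$ together with their gradients. The convolution of $\psi_h$ with the reflection of $\psi_l$, or with its conjugate, is thus $O(2^{-|h-l|}\Theta_n)$, where $\Theta=(1+|x|)^{-d-1}$. Hence
\[
|Z_hY(x)|\lesssim\sum_l2^{-|h-l|}\int\Theta_n(x-z)\,|c_l(z)-c_h(x)|\,(\theta_l\star|u|)(z)\,dz.
\]

We expand $c_l$ and $c_h$ in the $\nabla\delta^i$. For $i\le n$ we use (\ref{taylor}), and for $n<i\le h\vee l$ we use $|\nabla\delta^i|\lesssim\beta_i$. This gives
\[
|c_l(z)-c_h(x)|\lesssim\sum_{i\le k\wedge(h\vee l)}2^{-(n-i)_+/2}\,(1+2^n|x-z|)^{1/2}\,\big(\beta_i(x)+\beta_i(z)\big).
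\]
The factor $(1+2^n|x-z|)^{1/2}$ transforms $\Theta_n$ into $\theta_n$, and $\theta_n\star\theta_l\lesssim\theta_n$. Moreover, if $i\le h\vee l$ then
\[
|h-l|+\tfrac12(n-i)_+\ge\tfrac14\big(|h-i|+|l-i|\big).
\]
Since $n\in\{h,l\}$, we obtain
\[
\|Z_hY\|\lesssim\sum_{i\le k}\sum_l2^{-(|h-i|+|l-i|)/4}\,(B_{i,h}+B_{i,l}).
\]
The Cauchy--Schwarz inequality finally gives
\[
\|Y\|^2\lesssim\sum_{i\le k}\sum_j2^{-|i-j|/4}B_{i,j}^2=\cB_k(u)^2.\qquad\Box
\]

\end{document}
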